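\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\conv}{Conv}

\title[A converse to Fujita's numerical criterion]{A converse to Fujita's numerical criterion on toric varieties and symmetric lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Criteria of Fujita type produce sections of an adjoint divisor $K_X+D$ when the ample divisor $D$ has large degree on all subvarieties. We prove a converse on toric varieties. If $X$ is smooth and $K_X+D$ is pseudo-effective, then $D^d\cdot V\geq (cd)^d$ for every $d$-dimensional subvariety $V$ meeting the torus, with an absolute constant $c>0$. This order of growth is optimal, and we also find the optimal dependence on the singularities. In particular, a smooth lattice $n$-polytope with an interior lattice point has Euclidean volume at least $c^n$ and covering radius $O(\log n)$. As an application, we obtain a dimension-free result towards the conjectures of Ewald and Nill: if the origin is interior to a smooth lattice polytope $P$, then a dilate of $P\cap -P$, by a factor depending only on $\epsilon$, contains $(1-\epsilon)n$ linearly independent lattice points.
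\end{abstract}

\maketitle

\section{Introduction}

This article asks how positive an ample divisor on a toric variety is forced to be when its adjoint divisor has sections. The opposite implication is classical. For an ample divisor $D$ on a complex projective manifold $X$ of dimension $n$, Angehrn and Siu \cite{AS} showed that $K_X+D$ is globally generated provided that
\begin{equation}\label{eq.criterion}
D^d\cdot V> m^d \quad\text{for every subvariety $V\subseteq X$ of dimension $d\geq 1$},
\end{equation}
where $m=n(n+1)/2$. The numerical form of Fujita's freeness conjecture is the same assertion with $m=n$.

No converse holds in general. A smooth hypersurface of degree $n+1$ in $\mathbb{P}^{n+1}$, with its hyperplane class $D$, has $K_X+D=0$ although $D^n$ is only $n+1$. The singular toric hypersurface $x_0\cdots x_n=z^{n+1}$ has the same invariants. We will show that smooth toric varieties behave differently. On them, pseudo-effectivity of $K_X+D$ already forces $D^n\geq (cn)^n$, which is the size required by Fujita's criterion up to a constant in the base.

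In terms of polytopes, an interior lattice point makes a smooth polytope as large as a cube of fixed side length. This holds for its volume, for the volumes of all its lattice projections, and for the volume of its largest subset that is symmetric about the interior point. The last set is the subject of the conjectures of Ewald, Nill and Oda (see Section~\ref{sub.application}).

\subsection{Earlier results}

Fujita's conjectures were proved on smooth toric varieties by Musta\c{t}\u{a} \cite{Mus}, and on singular ones by Fujino \cite{Fuj} and Payne \cite{Pay}. Gonz\'alez and Zhu \cite{GZ}, whose paper is our starting point, proved the $k$-jet versions. They also extended Di Rocco's criterion for jet ampleness \cite{DiR} to arbitrary toric singularities, at the cost of one constant read off from the maximal cones. A proof of Fujita's freeness conjecture for all complex projective manifolds has recently been announced \cite{OAI}. All of these results pass from intersection numbers to sections.

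The closest result we know in the other direction concerns $D=-K_X$. Casagrande \cite{Cas} proved that the fan of a smooth toric Fano $n$-fold has at most $3n$ rays. The convex hull of their generators is therefore a union of at most $8^n$ unimodular simplices, and the Bourgain--Milman inequality gives $(-K_X)^n\geq(cn)^n$. For other polarizations the number of rays is unbounded, even when $n=2$, and this argument does not apply.

For arbitrary lattice polytopes with an interior lattice point, the covering radius can be as large as $n/2$ \cite{GMS}. Codenotti, Santos and Schymura \cite{CSS} conjectured that this is the maximum.

\subsection{Main results on degrees of subvarieties}\label{sub.results}

The singularities of a projective toric variety $X$ enter through a positive integer $I_X$, the largest multiplicity of a maximal cone (Definition~\ref{def.mult}). It equals $1$ when $X$ is smooth. Throughout, $c$ and $C$ are positive absolute constants.

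\begin{theorem}\label{thm.main}
Let $D$ be an ample Cartier divisor on a projective toric variety $X$. Suppose that $\delta K_X+D$ is pseudo-effective for some $0<\delta\leq1$. Then
\[
D^d\cdot V\ \geq\ \frac{(c\,\delta\,d)^d}{I_X}
\]
for every subvariety $V\subseteq X$ of dimension $d\geq1$ that meets the torus.
\end{theorem}

The dependence on each of $d$, $\delta$ and $I_X$ is optimal up to the value of $c$ (Example~\ref{ex.sharp}). The smooth case is simpler to state.

\begin{corollary}\label{cor.smooth}
If $D$ is ample on a smooth projective toric $n$-fold $X$ and $K_X+D$ is pseudo-effective, then $D^n\geq(cn)^n$. In particular, every smooth lattice $n$-polytope with an interior lattice point has Euclidean volume at least $c^n$.
\end{corollary}

The covering radius $\mu(P)$ of a polytope $P$ is the least $s$ such that every real translate of $sP$ contains a lattice point. Combining our estimates with the subspace flatness theorem gives the following.

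\begin{theorem}\label{thm.covering}
Let $D$ be an ample $T$-divisor on a smooth projective toric $n$-fold $X$, with $K_X+D$ pseudo-effective.
\begin{enumerate}
\item The covering radius of $P_D$ is at most $C\log(2n)$.
\item Let $G$ be a divisor and $k\geq0$ an integer. If $G-(k+C\log(2n))D$ is pseudo-effective, then $G$ generates $k$-jets at every point of the torus.
\end{enumerate}
\end{theorem}

The bound in (1) is optimal up to a factor of order $\log\log n$ (Example~\ref{ex.tree}). These theorems are consequences of a more technical statement, which concerns all affine subspaces with rational direction. Allowing subspaces that miss the origin is what makes its proof work.

\begin{theorem}\label{thm.technical}
Let $D$ be an ample Cartier $T$-divisor on a projective toric variety $X$. Let $x\in P_D$ have lattice distance at least $\delta$ from every facet, where $0<\delta\leq1$, and put
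\[
\varphi(v)=\max_{u\in P_D}\langle x-u,v\rangle .
\]
Then every rational affine subspace $A\subseteq N_\R$ of dimension $d$ satisfies
\[
\int_A e^{-\varphi}\ \leq\ I_X\,(C/\delta)^d .
\]
\end{theorem}

For example, if the origin is interior to a smooth lattice polytope, then the polar polytope has volume at most $C^n/n!$, however many vertices it has.

\subsection{Application: the conjectures of Ewald, Nill and Oda}\label{sub.application}

\begin{conjecture}\label{conj}
Let $P$ be a smooth lattice polytope.
\begin{itemize}
\item[(i)] \textnormal{(Ewald, Nill)} If the origin is interior to $P$, then $P\cap-P$ contains a lattice basis.
\item[(ii)] \textnormal{(Oda)} For each lattice point $u$ of $2P$, the polytope $P\cap(u-P)$ contains a lattice point.
\end{itemize}
\end{conjecture}

Ewald \cite{Ewa} stated (i) for anticanonical polytopes of smooth toric Fano varieties, and Nill proposed the general form. Crespo, Pelayo and Santos \cite{CPS} proved it for polygons and for the class of deeply monotone polytopes. Statement (ii) is the degree two case of Oda's normality conjecture \cite{Oda}, which was recently proved in dimension three; see \cite{CL}.

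We do not settle either conjecture. What we prove is that, after a dilation independent of the dimension, the lattice points sought in (i) span a subspace of almost full dimension.

\begin{theorem}\label{thm.ewald}
Let $P$ be a smooth lattice $n$-polytope.
\begin{enumerate}
\item If the origin is interior to $P$, then $\vol(P\cap-P)\geq c^n$. Moreover, for each $\lambda>1$ the lattice points of $\lambda(P\cap-P)$ span a subspace of dimension at least $(1-C/\log\lambda)\,n$.
\item If $u$ is an interior lattice point of $2P$, then $\vol(P\cap(u-P))\geq c^n$.
\end{enumerate}
\end{theorem}

Conjecture~\ref{conj}(i) implies that $P\cap-P$ has lattice width at least two. We prove this consequence with no loss of constants, along with its counterpart for (ii).

\begin{theorem}\label{thm.width}
Let $P$ be a smooth lattice polytope and let $v\in N$ be nonzero.
\begin{enumerate}
\item If the origin is interior to $P$, then $\langle y,v\rangle\geq1$ for some $y\in P\cap-P$. In particular, if $P$ is also reflexive, then every facet of $P$ meets $-P$.
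\item If $u$ is an interior lattice point of $2P$, then $P\cap(u-P)$ has width at least one with respect to $v$.
\end{enumerate}
\end{theorem}

\subsection{Plan of the article}

Section~\ref{sec.proofs} proves the results of Section~\ref{sub.results}. Section~\ref{sec.examples} contains the examples showing that the bounds are sharp and the hypotheses are needed. Section~\ref{sec.application} proves Theorem~\ref{thm.ewald}. Section~\ref{sec.width}, which is independent of the others, proves Theorem~\ref{thm.width}.

\subsection{Notation and conventions}\label{sub.notation}

The ground field is algebraically closed, of any characteristic, and subvarieties are integral. We write $N$ and $M$ for dual lattices of rank $n$, and $T$ for the torus with character lattice $M$. An ample Cartier $T$-divisor $D=\sum a_\rho D_\rho$ has the lattice polytope
\[
P_D=\{u\in M_\R : \langle u,v_\rho\rangle\geq-a_\rho\text{ for all rays }\rho\},
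\]
where $v_\rho$ is the primitive generator of $\rho$. The vertex belonging to a maximal cone $\sigma$ is $u_\sigma$. The polytope is called smooth when $X$ is.

The lattice distance from $x$ to the facet of $\rho$ is $\langle x,v_\rho\rangle+a_\rho$. We call an $\R$-divisor pseudo-effective if it is $\R$-linearly equivalent to an effective invariant one; on a smooth toric variety this is the usual notion. Thus $\delta K_X+D$ is pseudo-effective exactly when some $x\in P_D$ has lattice distance at least $\delta$ from every facet.

A \emph{rational affine subspace} is a set $A=a+W$, where $a\in N_\R$ is arbitrary and $W$ is spanned by lattice vectors. We write $\pi_W:M_\R\to W^*$ for the restriction map; the lattice $\pi_W(M)$ is dual to $N\cap W$. Every rational subspace and quotient carries the Lebesgue measure for which its lattice has covolume one. Translates carry the translated measure, and a point has zero-dimensional volume one.

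The polar of $K$ is $K^\circ=\{y:\langle y,z\rangle\leq1\text{ for all }z\in K\}$. We use the following standard facts about convex bodies of dimension $d$; see \cite{AGM}.
\begin{itemize}
\item[(G1)] (Rogers--Shephard) $\vol(K-K)\leq4^d\vol K$.
\item[(G2)] (Blaschke--Santal\'o) Some interior point $g$ of $K$ satisfies $\vol K\cdot\vol(K-g)^\circ\leq(2\pi)^d/d!$. If $K=-K$, one may take $g=0$.
\item[(G3)] (Bourgain--Milman) If $0$ is interior to $K$, then $\vol K\cdot\vol K^\circ\geq c^d/d!$.
\item[(G4)] (Milman) If $K=-K$, there is an ellipsoid $\mathcal E=-\mathcal E$ such that each of $K$ and $\mathcal E$ is covered by $C^d$ translates of the other.
\end{itemize}
The values of $c\leq1\leq C$ may change from line to line. We have not computed them.

\section{Degrees of ample divisors with pseudo-effective adjoint}\label{sec.proofs}

Until Section~\ref{sub.conclusion} we keep the hypotheses of Theorem~\ref{thm.technical} and set
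\[
F(A)=\int_Ae^{-\varphi}.
\]
The function $\varphi$ is convex, homogeneous and positive away from the origin. It agrees with $\langle x-u_\sigma,\cdot\rangle$ precisely on the cone $\sigma$, and $\varphi(v_\rho)\geq\delta$ for every ray.

The proof has three steps. Each region of linearity of $\varphi$ contributes a bounded amount to $F(A)$, so a large value of $F(A)$ produces many distinct slopes, hence many lattice points in a body dual to $\varphi|_A$. A reverse Minkowski theorem then gives a large lattice section of that body. Finally, by duality, this section yields a subspace $A'\subseteq A$ on which $F$ is, up to exponential factors, at least $F(A)^2$. This cannot happen when $F(A)$ is both large and nearly maximal.

\subsection{The constant $I_X$ and the regions of linearity}

\begin{definition}\label{def.mult}
For a maximal cone $\sigma$ with primitive ray generators $v_1,\ldots,v_r$, put
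\[
\mult(\sigma)=n!\,\vol\conv(0,v_1,\ldots,v_r).
\]
Let $I_X$ be the maximum of $\mult(\sigma)$ over the maximal cones of $X$.
\end{definition}

For a simplicial cone, $\mult(\sigma)$ is the index in $N$ of the lattice generated by the $v_i$.

\begin{lemma}\label{lem.cell}
Let $A=a+W$ be a rational affine subspace of dimension $d$. If $R\subseteq A$ is a convex set on which $\varphi$ is affine, then
\[
\int_Re^{-\varphi}\leq I_X\,\delta^{-d}.
\]
\end{lemma}

\begin{proof}
Choose a maximal cone $\sigma$ containing a relative interior point of $R$. The function $\varphi-\langle x-u_\sigma,\cdot\rangle$ is affine and nonnegative on $R$ and vanishes at that point. It therefore vanishes on $R$, and so $R\subseteq\sigma$.

Triangulate the facets of $\conv(0,v_1,\ldots,v_r)$ that miss the origin, without adding vertices. This divides $\sigma$ into simplicial cones, generated by some of the $v_i$, whose multiplicities add up to $\mult(\sigma)$. It suffices to bound the integral over $\tau\cap A$ by $\mult(\tau)\delta^{-d}$ for each such cone $\tau$.

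Let $t_1,\ldots,t_n$ be the coordinates with respect to the generators of $\tau$, and let $N'\subseteq N$ be the lattice they generate. Choose $d$ of these coordinates, say $t_1,\ldots,t_d$, that define an isomorphism $W\to\R^d$. It sends $N'\cap W$ into $\Z^d$. Since $N'\cap W$ has index at most $\mult(\tau)$ in $N\cap W$, the image of $N\cap W$ has covolume at least $1/\mult(\tau)$. The measure on $A$ is thus at most $\mult(\tau)\,dt_1\cdots dt_d$. On $\tau$ we have $t_i\geq0$ and $\varphi\geq\delta(t_1+\cdots+t_d)$, and integrating gives the bound.
\end{proof}

\subsection{Counting lattice points by volumes of sections}

The next lemma is a form of the reverse Minkowski theorem, which was conjectured by Dadush (see \cite{DR}) and proved by Regev and Stephens-Davidowitz \cite{RS}. It is a short consequence of known results, and we claim no novelty for it. We give the deduction because we need an absolute constant.

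A Euclidean lattice is \emph{stable} if it has determinant one and all its sublattices have determinant at least one. We use the following theorem.

\begin{theorem}[{\cite[Section 6]{RS} and \cite{KL}}]\label{thm.stable}
A stable lattice of rank $r$ has Euclidean covering radius at most $C\sqrt r$.
\end{theorem}

Indeed, Regev and Stephens-Davidowitz derive this from Bourgain's slicing conjecture, which Klartag and Lehec proved.

\begin{lemma}\label{lem.count}
Let $B=-B$ be a convex body in a $d$-dimensional space with lattice $\Lambda$. Then
\[
\#(B\cap\Lambda)\leq C^d\sup_E\vol(B\cap E),
\]
where $E$ runs over the linear subspaces spanned by lattice vectors, including $E=0$, and the volume is taken in $E$.
\end{lemma}

\begin{proof}
Take the ellipsoid $\mathcal E$ given by (G4), and choose the Euclidean structure for which it is the ball of radius $\sqrt d$. For a discrete set $\Gamma$, write $\theta(\Gamma)=\sum_{y\in\Gamma}e^{-\pi|y|^2}$. Quotients of lattices by primitive sublattices are identified with orthogonal projections, and the zero lattice has determinant one.

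Suppose first that $\Gamma$ is a lattice of rank at most $d$ whose quotients all have determinant at most one. We claim that
\begin{equation}\label{eq.theta}
\det(\Gamma)\,\theta(\Gamma)\leq C^d .
\end{equation}
The successive quotients of the canonical filtration of $\Gamma$ (see \cite[Section 2]{RS}) are stable lattices scaled by increasing factors. The last one is a quotient of $\Gamma$, so all the factors are at most one. Squared covering radii are subadditive along a filtration. By Theorem~\ref{thm.stable}, the Voronoi cell of $\Gamma$ therefore lies in the ball of radius $C\sqrt d$. Pairing $y$ with $-y$ shows that $\theta(\Gamma+t)\geq e^{-\pi|t|^2}\theta(\Gamma)$. The integral of $\theta(\Gamma+t)$ over the Voronoi cell equals one, and \eqref{eq.theta} follows.

Now choose $E_0$ so that $\Lambda_0=\Lambda\cap E_0$ has the least possible determinant, and put $\Lambda_1=\Lambda/\Lambda_0$. By minimality, the quotients of $\Lambda_0$ have determinant at most one and the sublattices of $\Lambda_1$ have determinant at least one. So \eqref{eq.theta} applies to $\Lambda_0$ and to the dual lattice $\Lambda_1^*$. Poisson summation gives $\theta(\Lambda_0+t)\leq\theta(\Lambda_0)$ for $t\in E_0$, and also $\theta(\Lambda_1)=\det(\Lambda_1^*)\theta(\Lambda_1^*)$. Hence
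\[
\theta(\Lambda)\leq\theta(\Lambda_0)\theta(\Lambda_1)\leq C^d/\det\Lambda_0 .
\]
A translate of $\mathcal E$ contains at most $\#(2\mathcal E\cap\Lambda)\leq e^{4\pi d}\theta(\Lambda)$ lattice points. Therefore $\#(B\cap\Lambda)\leq C^d/\det\Lambda_0$.

Finally, $\mathcal E\cap E_0$ contains a Euclidean unit cube, so $\vol(\mathcal E\cap E_0)\geq1/\det\Lambda_0$. By Brunn's theorem, each translate of $B$ meets $E_0$ in volume at most $\vol(B\cap E_0)$. Since $C^d$ such translates cover $\mathcal E$, we get $1/\det\Lambda_0\leq C^d\vol(B\cap E_0)$.
\end{proof}

\subsection{From a large integral to many lattice points}\label{sub.many}

Fix a rational affine subspace $A=a+W$ of dimension $d\geq1$, and let $\Lambda=\pi_W(M)$. Define
\[
m=\min_A\varphi,\qquad \Omega=\{v\in A:\varphi(v)\leq m+d\},\qquad B=d\,(\Omega-\Omega)^\circ\subseteq W^*.
\]
Then $\Omega$ is a convex body in $A$, and $B$ is a symmetric convex body in $W^*$.

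\begin{lemma}\label{lem.volumes}
We have
\[
e^{-m-d}\vol\Omega\leq F(A)\leq2e^{-m}\vol\Omega
\qquad\text{and}\qquad
\vol B\cdot\vol\Omega\geq c^d .
\]
\end{lemma}

\begin{proof}
The first inequality is clear. For $s\geq d$, convexity places $\{v\in A:\varphi(v)\leq m+s\}$ inside the image of $\Omega$ under the homothety of ratio $s/d$ centered at a minimum point. Thus
\[
F(A)=e^{-m}\int_0^\infty e^{-s}\vol\{v\in A:\varphi(v)\leq m+s\}\,ds\leq e^{-m}\Big(1+\frac{d!}{d^d}\Big)\vol\Omega .
\]
The last inequality follows from (G3) applied to $\Omega-\Omega$, together with (G1).
\end{proof}

In the next proof we consider the distribution of the gradient of $\varphi|_A$ under the density $e^{-\varphi}/F(A)$. This is a moment measure in the sense of Cordero-Erausquin and Klartag \cite{CK}. For $A=N_\R$ its masses are the Wachspress coordinates of $x$ \cite{War}.

\begin{proposition}\label{prop.many}
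We have $F(A)\leq I_X(C/\delta)^d\,\#(B\cap\Lambda)$.
\end{proposition}

\begin{proof}
Let $\xi$ be a random point of $A$ with density $e^{-\varphi}/F(A)$. Let $Y\in W^*$ be the gradient of $\varphi|_A$ at $\xi$, which exists almost surely. Its values have the form $\pi_W(x-u_\sigma)$. Since the vertices $u_\sigma$ are lattice points, these values lie in the single coset $\pi_W(x)+\Lambda$. The points with a given gradient lie in the convex set where $\varphi|_A$ agrees with the corresponding supporting affine function. By Lemma~\ref{lem.cell},
\begin{equation}\label{eq.atom}
\Pr(Y=y)\leq\frac{I_X\,\delta^{-d}}{F(A)}\qquad\text{for every }y .
\end{equation}

Choose $g\in\Omega$ as in (G2) and put $H=(\Omega-g)^\circ$. The gauge of $H$ is the nonnegative function $h(y)=\max_{z\in\Omega}\langle y,z-g\rangle$. For $z\in\Omega$, convexity gives
\[
\langle Y,z-\xi\rangle\leq\varphi(z)-\varphi(\xi)\leq d,
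\]
so $h(Y)\leq d+\langle Y,\xi-g\rangle$. The function $e^{-\varphi}$ is Lipschitz and decays exponentially, and integration by parts gives $\mathbb E\langle Y,\xi-g\rangle=d$. Hence $\mathbb E\,h(Y)\leq2d$. By Markov's inequality, $Y\in4dH$ with probability at least $1/2$. In view of \eqref{eq.atom}, the set $\mathcal Y=4dH\cap(\pi_W(x)+\Lambda)$ satisfies
\begin{equation}\label{eq.lower}
\#\mathcal Y\geq\frac{\delta^dF(A)}{2I_X}.
\end{equation}

Since $\Omega-g\subseteq\Omega-\Omega$, we have $B\subseteq dH$. The sets $y+\frac12B$ with $y\in\mathcal Y$ therefore lie in $5dH$. If two of them meet, their centers differ by an element of $B\cap\Lambda$. So each point belongs to at most $\#(B\cap\Lambda)$ of these sets, and
\[
\#\mathcal Y\cdot2^{-d}\vol B\leq\#(B\cap\Lambda)\,(5d)^d\vol H .
\]
By (G2) we have $(5d)^d\vol H\leq C^d/\vol\Omega$, and by Lemma~\ref{lem.volumes} we have $\vol B\geq c^d/\vol\Omega$. Thus $\#\mathcal Y\leq C^d\,\#(B\cap\Lambda)$. Comparing with \eqref{eq.lower} proves the proposition.
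\end{proof}

\subsection{From a large section to a larger integral}

We keep the notation of Section~\ref{sub.many}.

\begin{proposition}\label{prop.section}
Let $E\subseteq W^*$ be a subspace spanned by lattice vectors, and let $W'\subseteq W$ be its annihilator. Then
\[
F(A)\,\vol(B\cap E)\leq C^d\sup_{A'}F(A'),
\]
where $A'$ runs over the translates of $W'$ contained in $A$.
\end{proposition}

\begin{proof}
Let $k=\dim E$, and let $q$ denote the quotient map by $W'$. The spaces $E$ and $W/W'$ are dual, and so are their lattices. Under this duality
\[
B\cap E=d\,\big(q(\Omega-\Omega)\big)^\circ .
\]
The body $q(\Omega-\Omega)$ contains a translate of $q(\Omega)$, so (G2) gives
\begin{equation}\label{eq.dual}
\vol(B\cap E)\,\vol q(\Omega)\leq\frac{(2\pi d)^k}{k!}\leq e^{2\pi d}.
\end{equation}
For every $A'$ we have $\vol(\Omega\cap A')\leq e^{m+d}F(A')$. Lemma~\ref{lem.volumes} and Fubini's theorem then give
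\[
F(A)\leq2e^{-m}\vol\Omega\leq2e^d\,\vol q(\Omega)\,\sup_{A'}F(A').
\]
Multiply by $\vol(B\cap E)$ and use \eqref{eq.dual}. With our conventions in dimension zero, the argument includes the cases $k=0$ and $k=d$.
\end{proof}

\subsection{Assembling the proofs of the results in Section~\ref{sub.results}}\label{sub.conclusion}

\begin{proof}[Proof of Theorem~\ref{thm.technical}]
Let $F_d$ be the supremum of $F(A)$ over all rational affine subspaces of dimension at most $d$. By Lemma~\ref{lem.cell}, it is at most $I_X\delta^{-d}$ times the number of maximal cones. In particular it is finite.

Let $A$ have dimension between $1$ and $d$. Applying Proposition~\ref{prop.many}, Lemma~\ref{lem.count} and Proposition~\ref{prop.section} in turn, we obtain
\[
F(A)^2\leq I_X(C/\delta)^d\,F(A)\sup_E\vol(B\cap E)\leq I_X(C'/\delta)^d\,F_d
\]
with an absolute constant $C'\geq1$. The same bound on $F(A)^2$ holds when $A$ is a point, since then $F(A)\leq1$. Taking the supremum over $A$ gives $F_d^2\leq I_X(C'/\delta)^dF_d$, which proves the theorem.
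\end{proof}

\begin{corollary}\label{cor.projection}
Under the hypotheses of Theorem~\ref{thm.technical}, every rational linear subspace $W\subseteq N_\R$ of dimension $d\geq1$ satisfies $\vol\pi_W(P_D)\geq(c\delta)^d/I_X$.
\end{corollary}

\begin{proof}
The restriction $\varphi|_W$ is the support function of $Q=\pi_W(x-P_D)$, so $F(W)=d!\vol Q^\circ$. By (G3), $\vol Q\geq c^d/F(W)$.
\end{proof}

It remains to compare subvarieties with projections. We do this by a standard valuation argument.

\begin{lemma}\label{lem.degree}
Let $V\subseteq X$ be a subvariety of dimension $d\geq1$ meeting $T$. There is a rational linear subspace $W$ of dimension $d$ with $D^d\cdot V\geq d!\vol\pi_W(P_D)$.
\end{lemma}

\begin{proof}
The characters generate the function field of $V$, so some $d$ of them form a transcendence basis. Extend the lexicographic monomial valuation in these characters to the function field. The values of all characters then form a free abelian group of rank $d$. Hence the map sending $u\in M$ to the value of $\chi^u$ can be identified with $\pi_W$ for some $W$ of dimension $d$. Functions with distinct values are linearly independent, so
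\[
h^0(V,kD)\geq\#\pi_W(kP_D\cap M).
\]

Choose a compact set $Z\subseteq\ker\pi_W$ whose translates by $M\cap\ker\pi_W$ cover $\ker\pi_W$. Choose $r$ and $x_0$ with $x_0+Z\subseteq rP_D$. For $k>r$, the fiber of $kP_D$ over any lattice point of $\pi_W(x_0+(k-r)P_D)$ contains a translate of $Z$, and hence a point of $M$. Thus $h^0(V,kD)\geq k^d\vol\pi_W(P_D)-O(k^{d-1})$, and asymptotic Riemann--Roch finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main} and Corollary~\ref{cor.smooth}]
We may take $D$ to be invariant. As noted in Section~\ref{sub.notation}, the hypothesis provides a point $x$ as in Theorem~\ref{thm.technical}. Lemma~\ref{lem.degree} and Corollary~\ref{cor.projection} give $D^d\cdot V\geq d!\,(c\delta)^d/I_X$, and $d!\geq(d/e)^d$. For the corollary take $V=X$ and $\delta=I_X=1$, and recall that $D^n=n!\vol P_D$. An interior lattice point has lattice distance at least one from every facet.
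\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.covering}]
The subspace flatness theorem, in the form proved by Wang and Xue \cite[Theorems 1.1 and 1.2]{WX}, states that every convex body $K\subseteq M_\R$ satisfies
\[
\mu(K)\leq C\log(2n)\,\max_{W\neq0}\big(\vol\pi_W(K)\big)^{-1/\dim W},
\]
with $W$ ranging over rational linear subspaces. Together with Corollary~\ref{cor.projection}, this gives (1). (This is our only use of the preprint \cite{WX}. The earlier theorem of Reis and Rothvoss \cite{RR} gives the same conclusions with $\log^3(2n)$.)

For (2), take $G$ invariant and put $s=C\log(2n)$. The hypothesis provides $t\in M_\R$ with $t+(s+k)P_D\subseteq P_G$. By (1), the polytope $t+sP_D$ contains a lattice point $u$, and so $u+kP_D\subseteq P_G$. Multiplication by $\chi^u$ therefore carries global sections of $kD$ to global sections of $G$, and it identifies the two line bundles over $T$. Since $kD$ is $k$-jet ample \cite{DiR}, the result follows.
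\end{proof}

\section{Examples}\label{sec.examples}

\subsection{Sharpness of Theorems~\ref{thm.main} and \ref{thm.covering}}

\begin{example}\label{ex.sharp}
For $P_D=[-1,1]^n$ we have $\delta=I_X=1$. The closure of a coordinate subtorus of dimension $d$ has degree $2^dd!\leq(2d)^d$. So the growth in $d$ in Theorem~\ref{thm.main} is optimal for every $d\leq n$.

For a hyperplane $D$ in $\mathbb P^n$ we can take $\delta=1/(n+1)$, and $D^n=1$. So the power of $\delta$ is optimal.

Finally, let $P_D=\conv(e_1,\ldots,e_n,-e_1-\cdots-e_n)$. Then $D=-K_X$ and $D^n=n+1$. The polar simplex has normalized volume $(n+1)^n$, shared equally among $n+1$ cones, so $I_X=(n+1)^{n-1}$. Thus $D^n=(n+1)^n/I_X$, and the dependence on $I_X$ is optimal. This simplex has covering radius $n/2$ \cite{GMS}, so Theorem~\ref{thm.covering}(1) fails without smoothness.
\end{example}

\begin{example}\label{ex.tree}
Fix an integer $s\geq1$. Consider the rooted tree of height $2s+1$ in which every node other than a leaf has $4s$ children. Attach a variable $z_\nu$ to each node. Let $P$ be defined by $z_{\rm root}=1$, $z_\nu\geq0$ and
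\[
\sum_{\nu'\text{ child of }\nu}z_{\nu'}=1+4s\,z_\nu\qquad\text{for every node $\nu$ that is not a leaf}.
\]
Its lattice points are the integer solutions, and its dimension is $n=(4s)^{2s+1}-1$.

This polytope is built from a point by repeatedly replacing a polytope $Q$ by
\[
\Big\{(y,z):y\in Q,\ z_i\geq0,\ \sum z_i=\ell(y)\Big\},
\]
where $\ell$ is an integral affine function that is at least one on $Q$. This step corresponds to a projective bundle, so $P$ is smooth. Giving the children of each node $\nu$ the values $z_\nu,\ldots,z_\nu,z_\nu+1$ produces an interior lattice point.

On the affine hull of $sP$ we have $z_{\rm root}=s$, and the children of $\nu$ have average value $z_\nu+\frac14$. Since $4s$ is even, we can choose a point $t$ of this affine hull, working down from the root, with $t_{\nu'}\in t_\nu+\frac12+\Z$ whenever $\nu'$ is a child of $\nu$. Every point $z$ of the lattice coset of $t$ satisfies the same congruences. Each node that is not a leaf thus has a child with $z_{\nu'}\leq z_\nu-\frac12$. Descending through $2s+1$ levels, we reach a negative coordinate. So this coset misses $sP$, and
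\[
\mu(P)>s\geq c\log n/\log\log n .
\]
\end{example}

\subsection{Example: a singular polygon}

\begin{example}
Let $P=\conv\{(0,-1),(1,r),(-1,r)\}$, where $r\geq1$ is an integer. The origin is interior to $P$, and
\[
P\cap-P=\{(y_1,y_2):(r+1)|y_1|+|y_2|\leq1\}.
\]
Its area and its width in the first coordinate both equal $2/(r+1)$. So without smoothness there is no lower bound for either quantity, even in dimension two.
\end{example}

\section{Symmetric lattice points of smooth polytopes}\label{sec.application}

We apply the construction of Section~\ref{sub.many} to $A=N_\R$. The body $B$ then lies in the symmetric part of $P$. Theorem~\ref{thm.technical} shows that no lattice section of $B$ is much larger than $B$ itself, and this prevents the lattice points of a dilate of $B$ from lying in a small subspace.

\begin{proposition}\label{prop.symmetric}
Under the hypotheses of Theorem~\ref{thm.technical}, let $K=(P_D-x)\cap(x-P_D)$. Then $\vol K\geq(c\delta)^n/I_X$. Moreover, if $\lambda\geq1$ and the span of $\lambda K\cap M$ has codimension $j$, then $\lambda^j\leq I_X(C/\delta)^n$.
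\end{proposition}

\begin{proof}
For $A=N_\R$ we have $m=0$ and $\Omega=n(x-P_D)^\circ$. Since $\Omega-\Omega$ contains both $\Omega$ and $-\Omega$, we get $B\subseteq K$. Lemma~\ref{lem.volumes} gives
\begin{equation}\label{eq.BF}
\vol B\geq c^n/F(N_\R),
\end{equation}
and the first assertion follows from Theorem~\ref{thm.technical}.

Combining Proposition~\ref{prop.section}, Theorem~\ref{thm.technical} and \eqref{eq.BF}, we find that every rational subspace $E\subseteq M_\R$ satisfies
\begin{equation}\label{eq.sections}
\vol(B\cap E)\leq I_X(C/\delta)^n\vol B .
\end{equation}
Let $E_1$ be the span of $\lambda K\cap M$. It contains all lattice points of $\lambda B$. Applying Lemma~\ref{lem.count} inside $E_1$ and then \eqref{eq.sections}, we obtain
\[
\#(\lambda B\cap M)\leq C^n\sup_{E\subseteq E_1}\lambda^{\dim E}\vol(B\cap E)\leq\lambda^{n-j}I_X(C/\delta)^n\vol B .
\]
On the other hand, some translate of $\frac\lambda2B$ contains at least $\vol(\frac\lambda2B)$ lattice points, and their differences lie in $\lambda B$. Hence $\#(\lambda B\cap M)\geq(\lambda/2)^n\vol B$. Comparing the two estimates proves the second assertion.
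\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ewald}]
Here $I_X=1$. For (1), apply Proposition~\ref{prop.symmetric} with $x=0$ and $\delta=1$. This gives the volume bound and $j\log\lambda\leq Cn$. For (2), take $x=u/2$ and $\delta=1/2$, and note that $P\cap(u-P)=x+K$.
\end{proof}

\section{Lattice width of the symmetric part}\label{sec.width}

The arguments of this section are elementary. They use that the vertices of $P$ are lattice points and that the generators of each maximal cone form a basis of $N$.

\begin{proof}[Proof of Theorem~\ref{thm.width}(1)]
Let $\varphi(a)=\max_{u\in P}\langle-u,a\rangle$, so that $\varphi(v_\rho)\geq1$ for each ray. The support function of an intersection of two convex bodies with a common interior point is the infimal convolution of their support functions. Since $P\cap-P$ is symmetric, this gives
\[
\max_{y\in P\cap-P}\langle y,v\rangle=\inf_{a\in N_\R}\big(\varphi(a)+\varphi(a+v)\big).
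\]
Fix $a$ and set $f(t)=\varphi(a+tv)$. We must show that $f(0)+f(1)\geq1$.

The function $f$ is convex and piecewise linear with integer slopes, and it tends to infinity in both directions. Let $J=[t_0,t_1]$ be the interval on which it attains its minimum $m$. Its nonzero slopes have absolute value at least one, so
\[
f(t)\geq m+\operatorname{dist}(t,J).
\]
Since $\varphi$ is constant on the segment $a+Jv$, this segment lies in one maximal cone, as in the first paragraph of the proof of Lemma~\ref{lem.cell}. Let $v_1,\ldots,v_n$ be its generators, and write $a+t_0v=\sum\alpha_iv_i$ and $a+t_1v=\sum\beta_iv_i$ with $\alpha_i,\beta_i\geq0$. The coordinates of $v$ in this basis are integers, not all zero. Therefore
\[
2m\geq\sum_i(\alpha_i+\beta_i)\geq\sum_i|\beta_i-\alpha_i|\geq t_1-t_0 .
\]
It follows that
\[
f(0)+f(1)\geq\operatorname{dist}(0,J)+(t_1-t_0)+\operatorname{dist}(1,J)\geq1 .
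\]

If $P$ is reflexive, apply this with $v=-v_\rho$. We get $y\in P\cap-P$ with $\langle y,v_\rho\rangle\leq-1$, and such a point lies on the facet of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.width}(2)]
Let $\mathcal S$ be the set of pairs $(w,e)$ in which $w$ is a vertex of $P$ and $e$ is a primitive edge vector at $w$ with $\langle e,v\rangle\neq0$. We claim that
\[
u\in\conv\{2w+e:(w,e)\in\mathcal S\}.
\]
Given $a\in N_\R$, choose a vertex $w$ at which $a$ is minimal on $P$, and let $e_1,\ldots,e_n$ be the primitive edge vectors at $w$. They form a basis of $M$. Since $u$ is interior to $2P$, we have $u=2w+\sum b_ie_i$ with all $b_i\geq1$. Also $\langle e_i,a\rangle\geq0$ for all $i$, and $(w,e_i)\in\mathcal S$ for some $i$. For this index, $\langle u,a\rangle\geq\langle2w+e_i,a\rangle$. So no linear functional separates $u$ from the convex hull, and the claim holds.

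Write $u=\sum\lambda_{w,e}(2w+e)$ as a convex combination over $\mathcal S$, and put
\[
y_\pm=\sum\lambda_{w,e}\,w+\sum_{\pm\langle e,v\rangle>0}\lambda_{w,e}\,e .
\]
Both $w$ and $w+e$ lie in $P$, so $y_\pm\in P$. As $y_++y_-=u$, both points lie in $P\cap(u-P)$. Finally,
\[
\langle y_+-y_-,v\rangle=\sum\lambda_{w,e}\,|\langle e,v\rangle|\geq1. \qedhere
\]
\end{proof}

The two bounds in Theorem~\ref{thm.width} are attained by the cubes $[-1,1]^n$ and $[0,1]^n$, respectively.

\end{document}
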